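\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Bk}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Os}{O^{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}{Convention}

\title{Phase transition in attractive binary autoregressions\\ with variations in $\ell^p$ for every $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular chain with infinite memory has a single stationary law when its variations are square summable. Berger, Hoffman and Sidoravicius showed that the exponent $2$ cannot be increased, and asked whether a \emph{monotone} chain with variations in some $\ell^p$ can have several stationary laws. Gallesco, Gallo and Takahashi asked the same for attractive binary autoregressions. We answer both questions, with the optimal range of $p$. We construct an attractive binary autoregression, with a link function that is bi-Lipschitz on the range of its argument, whose variations are at most $k^{-1/2+o(1)}$ and which has an ergodic stationary law of each mean in $[-1/5,1/5]$. The proof treats the remote past as a slowly varying parameter. It relies on a locally stationary approximation of first and second moments, with errors measured in quadratic norms.
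\end{abstract}

\section{Introduction}

Many models for binary time series let the probability of an event depend on the whole past. Since Doeblin and Fortet \cite{DF} and Keane \cite{Ke}, a basic problem has been to decide when such a rule $g$ determines a single stationary law, called a $g$-measure. The answer is usually expressed through the variations $\var_k(g)$, which measure the influence of the past beyond lag $k$. Johansson and \"Oberg \cite{JO} proved uniqueness when the variations are in $\ell^2$. Bramson and Kalikow \cite{BK} gave the first regular example of non-uniqueness. Berger, Hoffman and Sidoravicius \cite{BHS} then gave, for each $p>2$, an example on four symbols with variations in $\ell^p$.

The latter construction does not cover self-exciting models, in which past events can only make a new event more likely. Such rules are called monotone, or attractive. The example of \cite{BK} is monotone, but its variations are in no $\ell^p$. Accordingly, \cite[Question~1]{BHS}, first circulated in 2003, asks whether there are a value of $p$ and a monotone regular rule with variations in $\ell^p$ and several stationary laws. Gallesco, Gallo and Takahashi \cite[Section~2]{GGT} pose a more demanding version. They ask for an example that is either of Bramson--Kalikow--Friedli type or an attractive binary autoregression. The latter is the discrete time analogue of a nonlinear Hawkes process with a nonnegative fertility function. To our knowledge both questions have remained open.

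We settle them with one attractive autoregression whose variations are in $\ell^p$ for all $p>2$. The idea comes from the statistics of non-stationary processes. Following Dahlhaus \cite{Da}, Roueff, von Sachs and Sansonnet \cite{RSS} approximate a self-exciting process with slowly varying parameters by a stationary one with frozen parameters. Roueff and von Sachs \cite{RS} found that the correct rates require approximation errors in $L^2$ norms rather than $L^1$ norms. They combined such bounds with exponential forgetting to control kernel estimators of the local mean and of the local second order structure. We apply this scheme to a \emph{stationary} chain, whose remote past plays the part of the varying parameter. At each of infinitely many time scales, the chain computes a kernel estimate of its own local mean, corrects a bias by means of the local covariance, and uses the result as the parameter of the faster scales.

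Section~\ref{sec:prep} describes the construction. Section~\ref{sec:main} states the results and outlines the argument. Section~\ref{sec:dev} proves deviation bounds, which show that the constructed chain is locally stationary whatever its initial condition. The remaining proofs are in the appendices.

\section{Preparatory material}\label{sec:prep}

\subsection{Conventions and notation}

A \emph{past} is a sequence $x=(x_{-1},x_{-2},\dots)$ of spins in $\{-1,1\}$. The set $\X$ of pasts is ordered coordinatewise, and its two constant elements are denoted by $+$ and $-$. For $g:\X\to[0,1]$, a \emph{$g$-measure} is the law of a stationary process $(X_t)_{t\in\mathbb Z}$ such that
\[
\Pp(X_0=1\mid X_{-1},X_{-2},\dots)=g(X_{-1},X_{-2},\dots)\;.
\]
We set $\var_k(g)=\sup\{|g(x)-g(x')|:x_{-i}=x'_{-i}\text{ for }i\le k\}$. The function $g$ is \emph{regular} if it is bounded away from $0$ and $1$ and $\var_k(g)\to0$. It is \emph{monotone} if it is nondecreasing. It is an \emph{attractive binary autoregression} if
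\begin{equation}\label{eq:ar}
g(x)=\phi\Big(\sum_{r\ge1}\beta_r\,x_{-r}\Big)\;,
\end{equation}
where $\beta_r\ge0$, $|\beta|_1:=\sum_r\beta_r<\infty$, and $\phi:\mathbb R\to(0,1)$ is continuous and increasing with $\phi(u)+\phi(-u)=1$. This is the definition of \cite{GGT} with zero intercept.

For a sequence $(a_t)$ and a finitely supported measure $\mu$ on $\mathbb Z$, we write $(\mu*a)_t=\sum_r\mu(r)a_{t-r}$ and $\hat\mu(\omega)=\sum_r\mu(r)e^{-\mathrm ir\omega}$. Total variation distances are normalised to be at most $1$. The letters $c$ and $C$ denote positive absolute constants.

Let $J$ be a large absolute integer. For $j\ge1$ we set
\[
\ell_j=J+j\;,\qquad n_j=2^{\ell_j^2}\;,\qquad \eps_j=n_j^{-1/2}\;,\qquad \theta_j=\frac1{16\,n_j}\;.
\]
Starting from $\lambda_1=\sigma_1=1$ and $2m_0=1$, we define weights and time scales by
\begin{equation}\label{eq:scales}
\lambda_{j+1}=\theta_j\lambda_j\;,\qquad \tau_j=\ell_j^4\sigma_j\;,\qquad m_j=2n_j\ell_j^{12}\tau_j\;,\qquad \sigma_{j+1}=\ell_j^4n_jm_j\;.
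\end{equation}
We also set
\[
b_j=\frac14+\frac1{4j}\;,\qquad I_j=\Big[-\frac{b_j+b_{j+1}}2,\frac{b_j+b_{j+1}}2\Big]\;,\qquad b_j^*=\frac{3b_{j+1}+b_{j+2}}4\;.
\]
When the stage $j$ is fixed we drop the index $j$. For a sequence $(a_t)$ we then write
\[
a_{[t]}=(a_t,a_{t-1},\dots,a_{t-\tau+1})\;.
\]
The coordinates of this vector are indexed by the lag $r=0,\dots,\tau-1$. Functions of one variable act on vectors coordinatewise.

\subsection{From stationary to driven chains}

A \emph{driven chain} at stage $j$ is a function $D:\X\times[-\frac12,\frac12]\to[-\frac12,\frac12]$ that depends on the past only through its last $2m_{j-1}$ spins. These spins form the \emph{state} of the chain.

Let $(U_t)_{t\ge1}$ be independent and uniform on $[0,1]$, with natural filtration $(\F_t)$. Given a past $x=(X_0,X_{-1},\dots)$ and an \emph{input} $y=(y_t)_{t\geq1}$ with values in $[-\frac12,\frac12]$, we set
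\begin{equation}\label{eq:update}
X_t=1\quad\text{if}\quad 2U_t-1\le D\big((X_{t-1},X_{t-2},\dots),y_t\big)\;,\qquad X_t=-1\quad\text{otherwise}.
\end{equation}
Thus $D$ is the conditional mean of the next spin. We write $\E^{x,y}$ for the expectation, and identify a constant input with its value. All processes are built from the same $(U_t)$. Hence, if $D$ is nondecreasing in both arguments, ordered pasts and ordered inputs give ordered trajectories.

\subsection{Local mean and local covariance}\label{sec:local}

Let $D_j$ be a driven chain at stage $j$. Its response function and its \emph{local mean} are
\[
f(y_{[\tau]})=\tfrac12\big(\E^{+,y}X_\tau+\E^{-,y}X_\tau\big)\;,\qquad F(u)=f(u,\dots,u)\;.
\]
Under the assumptions of Section~\ref{sec:ass}, the restriction of $F$ to $I$ has a smooth inverse $G$, defined at least on $[-b_{j+1},b_{j+1}]$ (see Theorem~\ref{thm:local}). Let
\[
\tilde f(a_0,\dots,a_{\tau-1})=f\big(G(a_0),\dots,G(a_{\tau-1})\big)\;.
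\]
For $|a|\le b_{j+1}$ we define
\[
R_a(r)=\partial_r\tilde f(a,\dots,a)\;,\qquad Q_a(r,r')=\tfrac12\partial_r\partial_{r'}\tilde f(a,\dots,a)\;,\qquad Q_a[v]=\sum_{r,r'}Q_a(r,r')v_rv_{r'}\;.
\]
Differentiating the identity $\tilde f(a,\dots,a)=a$ gives
\begin{equation}\label{eq:sums}
\sum_rR_a(r)=1\;,\qquad\sum_{r,r'}Q_a(r,r')=0\;.
\end{equation}
The \emph{local covariance} at mean $a$ is
\[
c_a(k)=\tfrac12\sum_{x\in\{+,-\}}\E^{x,G(a)}\big[(X_\tau-a)(X_{\tau+|k|}-a)\big]\quad\text{for }|k|<\tau\;,
\]
and $c_a(k)=0$ for $|k|\ge\tau$.

\subsection{Estimators and feedback}\label{sec:feedback}

Divide the integers of $[m,3m/2)$ into $n$ consecutive cells of length $m/(2n)=\ell^{12}\tau$, and pick a lag $r_i$ in the $i$th cell. Let $\alpha$ be the uniform law on $\{r_1,\dots,r_n\}$ and $w$ the uniform law on the integers of $[m,3m/2)$. By Lemma~\ref{lem:lags} we can choose the lags so that
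\begin{equation}\label{eq:fourier}
\sup_\omega|\hat\alpha(\omega)-\hat w(\omega)|\le\ell^2\eps\;.
\end{equation}
By Parseval's identity, every sequence $a$ then satisfies
\begin{equation}\label{eq:parseval}
\sum_{u<t\le v}\big((\alpha-w)*a\big)_t^2\le\ell^4\eps^2\sum_{u-3m/2<t\le v-m}a_t^2\;.
\end{equation}
We use two estimators of the local mean, a sparse one and a dense one:
\[
A_t=(\alpha*X)_t\;,\qquad B_t=(w*X)_t\;.
\]
For a past $x$ we also write $A(x)=n^{-1}\sum_ix_{-r_i}$. The local covariance of the sparse estimator, and the bias that it causes, are
\[
\Gamma_a(k)=\frac1{n^2}\sum_{i,i'}c_a(k+r_i-r_{i'})\;,\qquad q(a)=\sum_{r,r'}Q_a(r,r')\,\Gamma_a(r-r')\;.
\]
Let $\pi$ be the projection of $\mathbb R$ onto $[-b^*,b^*]$. For $|z|\le\frac12$ we set
\begin{align*}
\tilde\Psi_z(a)&=G(a)+G'(a)\big\{\theta(z-a)-q(a)\big\}\;,&&|a|\le b_{j+1}\;,\\
\Psi_z(a)&=\tilde\Psi_z(\pi(a))+\tfrac18\big(a-\pi(a)\big)\;,&&|a|\le1\;.
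\end{align*}
The driven chains are defined recursively by
\begin{equation}\label{eq:rec}
D_1(x,y)=y\;,\qquad D_{j+1}(x,z)=D_j\big(x,\Psi_z(A(x))\big)\;,
\end{equation}
where $A$ and $\Psi$ are those of stage $j$. When several stages occur together, we write $A^j$, $B^j$ and $\Psi^j$.

\section{Non-uniqueness and variation bounds}\label{sec:main}

\subsection{Main assumptions}\label{sec:ass}

The following conditions on $D_j$ form our induction hypothesis. They are immediate for $D_1$.

\begin{description}
\item[(S-1)] $D_j$ is a driven chain at stage $j$, and $D_j(-x,-y)=-D_j(x,y)$. It is nondecreasing in $x$. It is affine in $y$, with a slope $e(x)>0$ such that $|\log(e(x)/\lambda_j)|\le\frac12-2^{-j}$. In particular $\lambda_j/2\le e(x)\le2\lambda_j$.
\item[(S-2)] For every constant input $y\in I_j$, the laws of the state at time $\sigma_j$ from any two pasts are within $1/4$ in total variation.
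\item[(S-3)] For every past $x$ and every constant input $y$, $|\E^{x,y}X_{\tau_j}|\le b_j$. If $y\in I_j$, then also $|\E^{x,y}X_{\tau_j}-y|\le n_j^{-1/4}$.
\end{description}

\begin{convention}[Symbols $\lesssim$ and $\Os$]
At a fixed stage, $u\lesssim v$ and $u=\Os(v)$ both mean that $|u|\le\ell^{C\ell}v$ for an absolute constant $C$. For fixed $C$ and $\delta>0$, we have $\ell^{C\ell}\eps^\delta\to0$ as $\ell\to\infty$. We take $J$ large enough for the finitely many comparisons of this kind made below. Conditions (S-1)--(S-3) contain no unspecified constant, so one value of $J$ serves for all stages.
\end{convention}

\begin{convention}[Negligible terms]
A quantity is \emph{negligible} if it is at most $e^{-c\ell^4}$ in absolute value. A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with negligible probability.
\end{convention}

From \eqref{eq:scales} we get $\lambda_{j+1}^2\tau_{j+1}\le\ell_{j+1}^{20}\lambda_j^2\tau_j$, and hence $\lambda^2\tau\le\ell^{20\ell}$. Therefore
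\begin{equation}\label{eq:orders}
\lambda^2\tau\lesssim1\;,\qquad\lambda^2m\lesssim\eps^{-2}\;,\qquad\tau/m=8\theta\ell^{-12}\le\eps^2\;,\qquad\log\tau_{j+1}\le C\ell^3\;.
\end{equation}
At stage $j$ we only consider times up to $T=2\tau_{j+1}$. By the last bound in \eqref{eq:orders}, a union of $T^C$ events of negligible probability still has negligible probability.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an attractive binary autoregression \eqref{eq:ar} with the following properties.
\begin{enumerate}
\item[(i)] We have $\frac14\le g\le\frac34$, and the difference quotients of $\phi$ on $[-|\beta|_1,|\beta|_1]$ lie in $[\frac1{72},3]$.
\item[(ii)] For all $k\ge2$,
\[
\var_k(g)+\sum_{r>k}\beta_r\le k^{-1/2}\exp\big(C(\log k)^{2/3}\big)\;.
\]
In particular the variations are in $\ell^p$ for every $p>2$.
\item[(iii)] For each $z\in[-\frac15,\frac15]$ there is an ergodic $g$-measure under which $\E X_0=z$.
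\end{enumerate}
\end{theorem}

The function $2g-1$ is the limit of the chains $D_j$. The main work is to show that the recursion can be continued indefinitely.

\begin{theorem}\label{thm:step}
If $D_j$ satisfies {\rm(S-1)--(S-3)} at stage $j$, then $D_{j+1}$ is well defined and satisfies them at stage $j+1$. Moreover, for the chain $D_{j+1}$ with any past and any constant input $z\in I_{j+1}$,
\begin{equation}\label{eq:conc}
\big|B^j_{\tau_{j+1}}-z\big|\le6\,\ell_j^{-3}\qquad\text{w.o.p.}
\end{equation}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:main}.

\subsection{Immediate consequences and related works}

The theorem of \cite{JO} states that a regular $g$ with $\sum_k\var_k(g)^2<\infty$ has exactly one $g$-measure. With Theorem~\ref{thm:main}, it gives the exact range of exponents in the two questions of the introduction.

\begin{corollary}
Let $0<p<\infty$. There is a regular monotone $g$ on two symbols with variations in $\ell^p$ and more than one $g$-measure if and only if $p>2$. The same holds within the class of attractive binary autoregressions.
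\end{corollary}

Earlier monotone examples of non-uniqueness are those of Bramson and Kalikow \cite{BK}, their refinements in \cite{Fr,GGT2}, and the logistic autoregression of Hulse \cite{Hu}. As discussed in \cite{GGT}, none of them is known to have variations in any $\ell^p$. Dias and Friedli \cite{DiFr} sharpened the analysis of the model of \cite{BHS}. They also showed that its non-uniqueness disappears when the majority rule is replaced by a function that is Lipschitz at the origin. Theorem~\ref{thm:main} shows that a Lipschitz link does not force uniqueness for autoregressions. It also yields a continuum of ergodic laws, whereas the example of \cite{BHS} has exactly two \cite{BCJO}.

The model closest to ours is the linear chain of Hammond and Sheffield \cite{HS}, in which each spin copies the spin at a random lag. When the tail of the lag has an exponent below $1/2$, that chain has a one-parameter family of extremal laws. It is not regular, because the constant pasts are absorbing. Our construction keeps a similar neutrality of the mean on an interval, while every spin has conditional probability at least $1/4$.

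Several tools are borrowed. The hierarchy of time scales goes back to \cite{BK}, and approximation by Markov chains is central in \cite{GGT2}. Comparing two chains through the sum of squared differences of their transition probabilities is the basis of \cite{JO,JOP}. Forcing two trajectories together by a control, and then removing the control by a change of measure, is the method of asymptotic coupling; see \cite{Ha}. From \cite{RS} we take the scheme described in the introduction, but no theorem, since the estimates we need are for nonlinear chains.

Some questions are left open. Our link function is produced by the construction, so we do not treat the logistic link or the Bramson--Kalikow--Friedli model. Also, uniqueness holds when $\var_k(g)=o(k^{-1/2})$ \cite{JOP}, and even when $\limsup_k\sqrt k\,\var_k(g)$ is small enough \cite{BCJO}. The power $k^{-1/2}$ in Theorem~\ref{thm:main} is thus optimal, but we do not claim this for the factor that multiplies it.

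\subsection{Main ideas of the proofs}

\subsubsection{Local approximations}

The following result, proved in Appendix~\ref{app:local}, compares a driven chain with the chain whose input is frozen. It plays the part that the $L^2$ approximation of moments plays in \cite{RS}.

\begin{theorem}\label{thm:local}
Let $D_j$ satisfy {\rm(S-1)--(S-3)}.
\begin{enumerate}
\item[(i)] For the same past and two deterministic inputs $y$ and $y'$, the laws of $(X_1,\dots,X_t)$ are within $2\lambda\big(\sum_{s\le t}(y_s-y'_s)^2\big)^{1/2}$ in total variation.
\item[(ii)] Suppose that $y_s=\bar y+\Os(\eps)$ for $1\le s\le\tau$, with $\bar y\in I$. Then w.o.p.\ the state at time $\tau$ is the same for all pasts. In particular $\E^{x,y}X_\tau-f(y_{[\tau]})$ is negligible for every $x$.
\item[(iii)] The function $f$ is an odd polynomial, nondecreasing on $[-\frac12,\frac12]^\tau$. For $k=1,2,3$, the sum of the absolute values of all its partial derivatives of order $k$ is $\Os(1)$ on that cube.
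\item[(iv)] We have $|F'-1|\le n^{-1/9}$ on $I$. The inverse $G$ maps $[-b_{j+1},b_{j+1}]$ into $I$, and $|G(a)-a|\le n^{-1/4}$. Its first three derivatives are $\Os(1)$. The derivative bounds of {\rm(iii)} also hold for $\tilde f$.
\end{enumerate}
\end{theorem}

The quadratic norm in (i) is essential. A perturbation of size $\eps$ over a window of length $\tau$ costs $\lambda\sqrt\tau\,\eps\lesssim\eps$. An $\ell^1$ bound would give $\lambda\tau\eps$, which is useless for large $j$.

\subsubsection{Bias and its correction}

For $g$ to be an autoregression, all the estimates $A^j(x)$ must be readable from the single number $\sum_j\lambda_jA^j(x)$. This is why $A^j$ uses only $n_j$ lags, and why $\theta_j=\lambda_{j+1}/\lambda_j$ is smaller than the spacing $2/n_j$ of its values.

The price is a sampling noise of order $\eps$ in $A_t$. Through the nonlinearity of $D_j$, this noise biases the mean by $\Os(\eps^2)$ every $m$ steps. The bias may exceed the force $\theta(z-a)$ through which the new input acts. The term $q$ removes it up to $\Os(\eps^3)$. The local mean then relaxes to $z$ in about $m/\theta$ steps. Each stage thus divides the weight by about $n$ and multiplies the time scale by about $n^2$, which gives the exponent $1/2$.

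\subsubsection{Approximate and exact forgetting}

The preceding argument only shows that two trajectories end up disagreeing on a proportion $\Os(\eps)$ of the times. Later stages would amplify such an error. To recover (S-2), we add a small control that makes the two trajectories coalesce, and we check that its quadratic cost is small.

\section{Deviation bounds for the chain with feedback}\label{sec:dev}

\subsection{Setting}

Assume (S-1)--(S-3) at stage $j$. Let $X$ follow $D_{j+1}$, from an arbitrary past and with a constant input $z\in[-\frac12,\frac12]$. Equivalently, $X$ follows $D_j$ with the input $Y_t=\Psi_z(A_t)$, which is $\F_{t-m}$-measurable. Hence, given $\F_u$, the process on $(u,u+m]$ is the chain $D_j$ with a deterministic input, and Theorem~\ref{thm:local} applies to it.

For $t\ge\tau$ we set
\[
p_t=\E[X_t\mid\F_{t-\tau}]\;,\qquad\xi_t=X_t-p_t\;.
\]
Let $\bar r=n^{-1}\sum_ir_i\in[m,3m/2]$. We also use the weighted average
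\begin{equation}\label{eq:H}
H_t=\frac1{n\bar r}\sum_{i=1}^n\sum_{0\le k<r_i}X_{t-k}\;,\qquad\text{which satisfies}\qquad H_t-H_{t-1}=\frac{X_t-A_t}{\bar r}\;.
\end{equation}

\subsection{Deviation bounds and local stationarity}

\begin{proposition}\label{prop:azuma}
W.o.p., for all $2m\le t\le T$ and all $\tau\le u<v\le T$,
\begin{equation}\label{eq:azuma}
|(\alpha*\xi)_t|\le\ell^2\eps\;,\qquad\Big|\sum_{u<s\le v}\xi_s\Big|\le\ell^2\sqrt{\tau(v-u)}\;.
\end{equation}
\end{proposition}

\begin{proof}
Along times spaced by at least $\tau$, the $\xi_t$ are martingale differences bounded by $2$. For the first bound, apply the Azuma--Hoeffding inequality separately to the lags $r_i$ with $i$ even and with $i$ odd. The second bound is trivial if $v-u\le\tau$. Otherwise split the sum into residue classes modulo $\tau$. Each class has at most $2(v-u)/\tau$ terms, so its sum exceeds $\ell^2\sqrt{(v-u)/\tau}$ in absolute value with probability at most $2e^{-\ell^4/16}$. A union bound concludes the proof.
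\end{proof}

We denote by $\mathcal E$ the event on which \eqref{eq:azuma} holds. On $\mathcal E$ we also have $(w*\xi)_t\lesssim\eps$ for $t\ge2m$.

\begin{proposition}\label{prop:flat}
On $\mathcal E$, for all $t\ge20\ell^3m$ and $|u-t|\le10m$, each of $A_u$, $B_u$, $p_u$ and $H_u$ is equal to $\pi(H_t)+\Os(\eps)$.
\end{proposition}

\begin{proof}
We write $\Phi=F\circ\Psi_z$ and use Lemma~\ref{lem:psi}.

\emph{Step 1: freezing the input.} By (S-3) and monotonicity in the input, $|p_t|\le b$. For $t\ge2m$ it follows that $|B_t|\le b+\Os(\eps)$, so $\Psi_z(B_t)\in I$. Let
\[
\rho_t^2=\frac1\tau\sum_{t-\tau<s\le t}(A_s-B_s)^2\;.
\]
The increments of $B$ are at most $4/m$. We compare the input on $(t-\tau,t]$ with the constant $\Psi_z(B_t)$. By Theorem~\ref{thm:local}(i)--(ii) and \eqref{eq:orders},
\begin{equation}\label{eq:freeze}
p_t-\Phi(B_t)\lesssim\rho_t+\eps^2\;.
\end{equation}

\emph{Step 2: a closed equation for $B$.} By \eqref{eq:parseval}, the sum of $(A_s-B_s)^2$ over any interval of length $m$ is $\Os(m\eps^2)$. A given time belongs to at most two of the windows $(t-r_i-\tau,t-r_i]$. Hence
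\[
(\alpha*\rho^2)_t\lesssim\frac{m\eps^2}{n\tau}\lesssim\eps^2\;,\qquad(w*\rho^2)_t\lesssim\eps^2\;.
\]
The sequence $\Phi(B)$ varies by at most $8/n$ over the length of a cell, so $(\alpha-w)*\Phi(B)\lesssim\eps^2$. We now average $X=p+\xi$ against $w$ and against $\alpha$. By \eqref{eq:freeze} and the Cauchy--Schwarz inequality, for $t\ge4m$,
\begin{equation}\label{eq:closed}
B_t=(w*\Phi(B))_t+\Os(\eps)\;,\qquad A_t=B_t+\Os(\eps)\;.
\end{equation}
For $t\ge5m$ this gives $\rho_t\lesssim\eps$, and then $p_t=\Phi(B_t)+\Os(\eps)$.

\emph{Step 3: entering the linear range.} By Lemma~\ref{lem:psi}(iii) and \eqref{eq:closed}, for $u\ge4m$,
\[
\sup_{t\ge u+2m}(|B_t|-b^*)_+\le\tfrac14\sup_{t\ge u}(|B_t|-b^*)_++\Os(\eps)\;.
\]
We iterate this $\ell^2$ times. For $t\ge\ell^3m$ we obtain
\[
|B_t|\le b^*+\Os(\eps)\;,\qquad p_t=B_t+\Os(\eps)\;,\qquad B_t=(w*B)_t+\Os(\eps)\;.
\]

\emph{Step 4: oscillation.} Suppose that $\tilde B_s=(w*\tilde B)_s$ for $s>v$, and that $\tilde B\in[\mu_-,\mu_+]$ on $(v-2m,v]$. These bounds then hold at all later times. At least half of the values of $\tilde B$ on $(v,v+m/2]$ lie on one side of the midpoint of $[\mu_-,\mu_+]$, say above it. The tenfold convolution $w^{*10}$ is at least $c/m$ on $[11m,14m]$. Hence, for $s\in(v+12m,v+14m]$,
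\[
\tilde B_s-\mu_-\ge\sum_{v<s'\le v+m/2}w^{*10}(s-s')(\tilde B_{s'}-\mu_-)\ge\tfrac c8(\mu_+-\mu_-)\;.
\]
So the range of $\tilde B$ contracts by a fixed factor every $14m$ steps.

Now take $v=t-15\ell^3m$, and let $\tilde B=B$ up to time $v$. By Step~3, the bound on $|B-\tilde B|$ grows by at most $\Os(\eps)$ every $m$ steps. It is therefore $\Os(\eps)$ up to time $t+12m$. On $[t-12m,t+12m]$ the oscillation of $\tilde B$ is at most $2(1-c/8)^{\ell^3}\le\eps$. Thus $A$, $B$ and $p$ all equal $B_t+\Os(\eps)$ on that interval. By \eqref{eq:H} and \eqref{eq:azuma}, so does $H_u$ for $|u-t|\le10m$. Finally, $\pi(H_t)=H_t+\Os(\eps)$ by Step~3.
\end{proof}

\appendix

\section{Useful lemmas}

\begin{lemma}\label{lem:lags}
The lags can be chosen so that \eqref{eq:fourier} holds.
\end{lemma}

\begin{proof}
Choose the $r_i$ independently and uniformly in their cells, so that $\E\hat\alpha=\hat w$. By Hoeffding's inequality, w.o.p.\ $|\hat\alpha-\hat w|\le\ell^2\eps/2$ at $m^2$ equally spaced points of the circle. The derivative of $\hat\alpha-\hat w$ is bounded by $3m$. Passing to all $\omega$ therefore costs at most $20/m\le\eps$.
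\end{proof}

\begin{lemma}\label{lem:control}
Let $d_s:\X\to[-\frac12,\frac12]$ be given functions. Let $Z$ be generated from $(U_s)$ and a fixed past as in \eqref{eq:update}, with conditional mean $d_s(Z_{s-1},Z_{s-2},\dots)+\gamma_s$, where $\gamma$ is predictable. For every $\delta>0$, the law of $(Z_1,\dots,Z_t)$ is within
\[
\delta+\Pp\Big(\sum_{s\le t}\gamma_s^2>\delta^2\Big)
\]
in total variation of its law for $\gamma=0$.
\end{lemma}

\begin{proof}
Switch $\gamma$ off from the first time at which the sum of its squares would exceed $\delta^2$. This changes $Z$ only on the displayed event. The relative entropy of a spin of mean $d+\gamma$ with respect to a spin of mean $d$ is at most $\gamma^2/(1-d^2)\le\frac43\gamma^2$. By convexity and the chain rule, the modified process has relative entropy at most $\frac43\delta^2$ with respect to the uncontrolled one. Pinsker's inequality gives the result.
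\end{proof}

\begin{lemma}\label{lem:psi}
Assume {\rm(S-1)--(S-3)} and let $|z|\le\frac12$.
\begin{enumerate}
\item[(i)] We have $|\Psi_z|\le\frac12$ and $\Psi_{-z}(-a)=-\Psi_z(a)$. The difference quotients of $\Psi_z$ lie in $[\frac18,2]$. The map $z\mapsto\Psi_z(a)$ is affine, with slope $\theta G'(\pi(a))\le2\theta$.
\item[(ii)] We have $q,q'\lesssim\eps^2$ and $\tilde\Psi_z=G+\Os(\eps^2)$. Moreover $\Psi_z\le\tilde\Psi_z$ on $[-b^*,b_{j+1}]$, and $\Psi_z\ge\tilde\Psi_z$ on $[-b_{j+1},b^*]$.
\item[(iii)] For $|a|\le b+\Os(\eps)$ we have $\Psi_z(a)\in I$. On this range $\Phi=F\circ\Psi_z$ is $4$-Lipschitz, and
\[
|\Phi(a)-\pi(a)|\le\tfrac14|a-\pi(a)|+\Os(\eps^2)\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:local}(i) and (iv), $c_a(k)$ and its derivative in $a$ are $\Os(1)$. For each $i$, at most two indices $i'$ contribute to $\Gamma_a(k)$. So $\Gamma_a(k)$ and its derivative in $a$ are $\Os(1/n)$. The derivative bounds on $\tilde f$ then give $q,q'\lesssim\eps^2$. Hence $\tilde\Psi_z=G+\Os(\eps^2)$ and $\tilde\Psi_z'=G'+\Os(\eps^2)\in[\frac12,2]$. This proves (ii) and the statements on slopes in (i).

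The functions $G$ and $a\mapsto Q_a$ are odd, and $a\mapsto c_a$ is even. So $q$ is odd, which gives the symmetry. Since $b^*\le\frac38$, we have $|\Psi_z|\le\frac38+\frac5{64}+2n^{-1/4}\le\frac12$.

For $a$ as in (iii),
\[
|\Psi_z(a)|\le b_{j+1}+\tfrac18(b_j-b_{j+1})+2n^{-1/4}\;.
\]
As $b_j-b_{j+1}\ge1/(4\ell^2)$, this gives $\Psi_z(a)\in I$. The rest of (iii) follows from $0\le F'\le2$ on $I$ and $\Phi(\pi(a))=\pi(a)+\Os(\eps^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

Assertion (i) is Lemma~\ref{lem:control} with $|\gamma_s|\le2\lambda|y_s-y'_s|$.

For (ii), cut $(0,\tau]$ into $\ell^4$ intervals of length $\sigma$. By (S-2) and (i), over each of them the transition laws from any two states are within $\frac14+\Os(\eps)\le\frac12$ in total variation. These contraction coefficients are submultiplicative. So the laws of the state at time $\tau$ from the pasts $+$ and $-$ are within $2^{-\ell^4}$. The two trajectories are ordered, so they differ at a given coordinate of that state with probability at most $2^{-\ell^4}$. There are at most $\tau$ coordinates, and every other trajectory lies between these two.

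In (iii), oddness and monotonicity follow from (S-1). Under $\Pp^{x,y}$, let $d_s$ be the conditional mean of $X_s$, and let $e_s$ be the slope of $D_j$ in its input at time $s$. The likelihood ratio of the input $y+v$ with respect to the input $y$ is
\[
\prod_{s\le\tau}(1+v_s\zeta_s)\;,\qquad\zeta_s=\frac{e_sX_s}{1+d_sX_s}\;.
\]
The $\zeta_s$ are martingale differences bounded by $4\lambda$. Thus $\E^{x,y}X_\tau$ is affine in each $y_s$. Its derivative in the variables of indices $s_1<\dots<s_k$ is $\E^{x,y}[X_\tau\zeta_{s_1}\cdots\zeta_{s_k}]$. For any deterministic choice of signs, orthogonality in the last index and induction on $k$ give
\[
\E^{x,y}\Big[\Big(\sum_{s_1<\dots<s_k\le\tau}\pm\,\zeta_{s_1}\cdots\zeta_{s_k}\Big)^2\Big]\le(16\lambda^2\tau)^k\;.
\]
Choose the signs of the derivatives and apply the Cauchy--Schwarz inequality. Since $\lambda^2\tau\lesssim1$, this proves (iii).

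For (iv), we have $|F(u)-u|\le n^{-1/4}$ on $I$ by (S-3), and $F''\lesssim1$ by (iii). A difference quotient with step $n^{-1/8}$ inside $I$ gives $F'-1\lesssim n^{-1/8}$, and hence $|F'-1|\le n^{-1/9}$. The interval $F(I)$ contains $[-b_{j+1},b_{j+1}]$ because $n^{-1/4}\le(b_j-b_{j+1})/2$. The other statements follow from the inverse function theorem and the chain rule.\qed

\section{Proof of main results}\label{app:main}

\subsection{Additional lemmas}

We keep the setting of Section~\ref{sec:dev}. Let $\Bk_k=(km,(k+1)m]$, $h_k=H_{km}$ and $k_0=20\ell^3$.

\begin{lemma}\label{lem:taylor}
Let $|\bar a|\le b^*$, and let $a_t=\bar a+\Os(\eps)$ for $km-\tau<t\le(k+1)m$. Then
\[
\frac1m\sum_{t\in\Bk_k}\big\{f(\tilde\Psi_z(a_{[t]}))-a_t\big\}=\theta(z-\bar a)-q(\bar a)+\frac1m\sum_{t\in\Bk_k}Q_{\bar a}[a_{[t]}-\bar a]+\Os(\eps^3)\;.
\]
In particular the left-hand side is $\Os(\eps^2)$.
\end{lemma}

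\begin{proof}
Let $\omega=\theta(z-\bar a)-q(\bar a)$, so that $\omega\lesssim\eps^2$. Since $q'\lesssim\eps^2$, we have $\tilde\Psi_z(a_t)=G(a_t+\omega)+\Os(\eps^3)$. Taylor's formula for $\tilde f$, with Theorem~\ref{thm:local}(iii)--(iv) and \eqref{eq:sums}, gives
\[
f(\tilde\Psi_z(a_{[t]}))-a_t=\omega+\sum_rR_{\bar a}(r)(a_{t-r}-a_t)+Q_{\bar a}[a_{[t]}-\bar a]+\Os(\eps^3)\;.
\]
For each $r<\tau$, the sum of $a_{t-r}-a_t$ over $\Bk_k$ telescopes. It is $\Os(\tau\eps)$, hence $\Os(m\eps^3)$.
\end{proof}

The next lemma shows that $q$ is the right correction. For $k\ge k_0$ we define
\[
\bar a_k=\pi(h_{k-2})\;,\qquad W_k=\frac1m\sum_{t\in\Bk_k}Q_{\bar a_k}[A_{[t]}-\bar a_k]-q(\bar a_k)\;.
\]

\begin{lemma}\label{lem:W}
We have $\E W_k\lesssim\eps^3$. Moreover, w.o.p., every sum of $K$ consecutive terms $W_k$ is $\Os(\eps(1+\theta K))$.
\end{lemma}

\begin{proof}
All the variables below are $\Os(1)$ everywhere. By Markov's inequality, the conditional probability of $\mathcal E^c$ given any fixed $\sigma$-field is w.o.p.\ negligible. Bounds that hold on $\mathcal E$ therefore pass to conditional expectations, w.o.p.\ and up to negligible terms. We first prove that
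\begin{equation}\label{eq:Wmean}
\E[W_k\mid\F_{(k-2)m}]\lesssim\eps^3\qquad\text{w.o.p.}
\end{equation}
Write $\bar a=\bar a_k$, $Q=Q_{\bar a}$, and $A-\bar a=V+V'$, where $V=\alpha*\xi$ and $V'=\alpha*(p-\bar a)$. On $\mathcal E$, Proposition~\ref{prop:flat} gives $p_u=\bar a+\Os(\eps)$ and $Y_u=G(\bar a)+\Os(\eps)$ at all the times $u$ involved.

\emph{The term quadratic in $V'$.} Let $\bar V=w*(p-\bar a)$. On $\mathcal E$ we have $V',\bar V\lesssim\eps$, and $\bar V_{t-r}-\bar V_t\lesssim\eps\tau/m\le\eps^3$ for $r<\tau$. By \eqref{eq:sums}, $Q$ vanishes on the constant vector $(\bar V_t,\dots,\bar V_t)$. Hence
\[
Q[V'_{[t]}]\lesssim\eps\sum_{r,r'}|Q(r,r')|\,\big(\eps^3+|V'_{t-r}-\bar V_{t-r}|\big)\;.
\]
By \eqref{eq:parseval} applied to $p-\bar a$, the average of $|V'_{t-r}-\bar V_{t-r}|$ over $t\in\Bk_k$ is $\Os(\eps^2)$. So this term contributes $\Os(\eps^3)$ to $W_k$.

\emph{The cross term.} Fix $t\in\Bk_k$ and condition on $\F_{t-2m}$, which contains $\F_{(k-2)m}$. The times entering $V_{[t]}$ and $V'_{[t]}$ are of the form $u=t-r-r_i$. They satisfy $t-2m+\tau\le u\le t-m$. The first inequality shows that $V_{[t]}$ has conditional mean zero. The second shows that $f(Y_{[u]})$ is $\F_{t-2m}$-measurable. On $\mathcal E$, this variable differs from $p_u$ by a negligible amount, by Theorem~\ref{thm:local}(ii). The cross term therefore has a negligible conditional mean, w.o.p.

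\emph{The term quadratic in $V$.} Let $u\le u'$ be two of these times. If $u'-u\ge\tau$, then $\E[\xi_u\xi_{u'}\mid\F_{t-2m}]=0$. Otherwise, note that $\xi_u\xi_{u'}=(X_u-\bar a)(X_{u'}-\bar a)+\Os(\eps)$ on $\mathcal E$. Condition first on $\F_{u-\tau}$. Replace the input by the constant $G(\bar a)$ using Theorem~\ref{thm:local}(i), and then the past by $+$ or $-$ using Theorem~\ref{thm:local}(ii). This gives
\[
\E[\xi_u\xi_{u'}\mid\F_{t-2m}]=c_{\bar a}(u'-u)+\Os(\eps)\qquad\text{w.o.p.}
\]
For given $r$ and $r'$, at most $2n$ pairs $(i,i')$ fall in this second case. Therefore, w.o.p.,
\[
\E[V_{t-r}V_{t-r'}\mid\F_{t-2m}]=\Gamma_{\bar a}(r-r')+\Os(\eps^3)\;.
\]
Summing against $Q$ gives $q(\bar a)+\Os(\eps^3)$. This proves \eqref{eq:Wmean}, and hence the bound on $\E W_k$.

Finally, $W_k$ is $\F_{km}$-measurable, and it is $\Os(\eps^2)$ on $\mathcal E$. Truncate it at this level, which preserves \eqref{eq:Wmean}, and subtract its conditional mean given $\F_{(k-2)m}$. Apply the Azuma--Hoeffding inequality to even and odd $k$ separately. W.o.p., every sum of $K$ consecutive $W_k$ is then $\Os(\eps^2\sqrt K+\eps^3K)$. This implies the claim, since $\eps^2=16\theta$.
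\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}, first part (local mean)}\label{app:mean}

Condition (S-1) for $D_{j+1}$ follows from \eqref{eq:rec}, Lemma~\ref{lem:psi}(i) and the bound $|\log G'|\le2n^{-1/9}\le2^{-j-1}$. For every $|z|\le\frac12$, Proposition~\ref{prop:flat} gives
\[
|\E X_{\tau_{j+1}}|=|\E p_{\tau_{j+1}}|\le b^*+\Os(\eps)\le b_{j+1}\;.
\]
This is the first half of (S-3).

From now on let $z\in I_{j+1}$ and $\eta=\ell^{-3}$. Then
\begin{equation}\label{eq:margin}
b^*-|z|\ge\frac{b_{j+1}-b_{j+2}}4\ge\frac1{16\ell^2}\ge6\eta\;.
\end{equation}
We set
\[
\theta'=\frac{\theta m}{\bar r}\in\big[\tfrac23\theta,\theta\big]\;,\qquad N_k=\frac1{\bar r}\Big(\sum_{t\in\Bk_k}\xi_t+mW_k\Big)\;.
\]
By \eqref{eq:H}, $\bar r(h_{k+1}-h_k)=\sum_{t\in\Bk_k}(\xi_t+p_t-A_t)$. On $\mathcal E$ and for $k\ge k_0$, $p_t$ equals $f(\Psi_z(A_{[t]}))$ up to a negligible term. If $h_k\ge-b^*+\eta$, then $f(\Psi_z(A_{[t]}))\le f(\tilde\Psi_z(A_{[t]}))$, by Proposition~\ref{prop:flat} and Lemma~\ref{lem:psi}(ii). Lemma~\ref{lem:taylor} with $\bar a=\bar a_k=h_k+\Os(\eps)$ then yields
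\begin{equation}\label{eq:drift}
h_{k+1}-h_k\le\theta'(z-h_k)+N_k+\Os(\eps^3)\;.
\end{equation}
In the same way, the reverse inequality holds if $h_k\le b^*-\eta$.

By \eqref{eq:azuma}, \eqref{eq:orders} and Lemma~\ref{lem:W}, w.o.p.\ every sum of $K$ consecutive terms $N_k+\Os(\eps^3)$ is bounded in absolute value by
\[
\ell^{-4}\sqrt{8\theta K}+\Os(\eps)(1+\theta K)\le\eta(1+\theta K)\;.
\]
Consider $K$ consecutive steps that all start above $z+3\eta$. By \eqref{eq:drift}, the total increment of $h$ over them is at most $\eta-\eta\theta K$. Since $|h|\le1$, such a run has fewer than $3/(\eta\theta)=48\ell^3n$ steps. A single step is $\Os(\eps)$ by Proposition~\ref{prop:flat}. So, once $h$ has been at most $z+3\eta$, it stays below $z+5\eta$. The same argument applies from below. Thus, w.o.p.,
\begin{equation}\label{eq:confine}
|h_k-z|\le5\eta\qquad\text{for all }k\ge50\ell^3n\;.
\end{equation}
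Since $\tau_{j+1}\ge\ell^4nm$, this and Proposition~\ref{prop:flat} give \eqref{eq:conc}.

By \eqref{eq:margin} and \eqref{eq:confine}, w.o.p.\ both \eqref{eq:drift} and its reverse hold for $k\ge50\ell^3n$. Taking expectations and using Lemma~\ref{lem:W}, we get
\[
\E h_{k+1}-z=(1-\theta')(\E h_k-z)+\Os(\eps^3)\;.
\]
We have $(1-\theta')^{\ell^3n}\le\eps$ and $\eps^3/\theta'\le24\eps$. Set $k_1=51\ell^3n$ and $t_1=k_1m$. With Proposition~\ref{prop:flat}, we conclude that for every past
\begin{equation}\label{eq:mean}
\E h_k=z+\Os(\eps)\quad(k\ge k_1)\;,\qquad\E X_t=z+\Os(\eps)\quad(t\ge t_1)\;.
\end{equation}
For large $J$, this error is at most $n_{j+1}^{-1/4}$. This completes the proof of (S-3).

\subsection{Proof of Theorem~\ref{thm:step}, second part (forgetting)}

It remains to prove (S-2). Let $X$ and $X^+$ follow $D_{j+1}$ with the constant input $z\in I_{j+1}$, from an arbitrary past and from the past $+$ respectively. By the triangle inequality, it suffices to show that their states at time $\sigma_{j+1}$ are within $1/8$ in total variation. Quantities attached to a process carry its superscript. We set
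\[
\kappa=\eps^{1/5}\;,\qquad K=\lceil\eps^{-3/10}\rceil\;.
\]

\emph{Step 1: a weak control.} Let $X'$ be equal to $X^+$ up to time $t_1$. After $t_1$, let it follow $D_j$ with the input $\Psi_z(a_t)$, where
\[
a_t=A'_t-\kappa(A'_t-A_t)\mathbf 1_{\{t>t_1\}}\;.
\]
By induction on $t$, we have $X\le X'\le X^+$. So \eqref{eq:mean} gives $\E(X'_t-X_t)^2\le\E(X_t^+-X_t)^2\lesssim\eps$ for $t\ge t_1$.

The variables $\xi'_t-\xi_t$ are therefore centred, have variance $\Os(\eps)$, and are uncorrelated at distances of at least $\tau$. The same holds for $\xi^+_t-\xi_t$. For $k\le K$, the sums
\begin{equation}\label{eq:noise}
\frac1m\sum_{t_1<t\le t_1+km}(\xi'_t-\xi_t)\qquad\text{and}\qquad\frac1m\sum_{t_1<t\le t_1+km}(\xi^+_t-\xi_t)
\end{equation}
thus have variance $\Os(K\eps^3)$. By Chebyshev's inequality, they are all at most $\eps$ in absolute value, except with probability $\Os(K^2\eps)=\Os(\eps^{2/5})$.

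Also $h^+_{k_1}-h_{k_1}$ is nonnegative, and its mean is $\Os(\eps)$ by \eqref{eq:mean}. Hence there is an event $\mathcal G$ of probability at least $0.99$ on which the following hold:
\begin{itemize}
\item the sums \eqref{eq:noise} are at most $\eps$ in absolute value;
\item $h^+_{k_1}-h_{k_1}\lesssim\eps$;
\item \eqref{eq:azuma} and \eqref{eq:confine} hold for both $X$ and $X^+$.
\end{itemize}

\emph{Step 2: the control reduces the disagreement.} We work on $\mathcal G$, where $A_t$ and $A_t^+$ stay in $[-b^*,b^*]$, so that $\Psi_z=\tilde\Psi_z$ at all relevant points. By \eqref{eq:H} and the last assertion of Lemma~\ref{lem:taylor}, applied to $X$ and to $X^+$,
\[
h^+_k-h_k\lesssim\eps+K\eps^2\lesssim\eps\;,\qquad k_1\le k\le k_1+K\;.
\]
Since $A_t\le a_t\le A^+_t$, Proposition~\ref{prop:flat} gives $a_t=h_k+\Os(\eps)$ on $(km-\tau,(k+1)m]$ for these $k$. So Theorem~\ref{thm:local}(ii) and Lemma~\ref{lem:taylor} apply to $X'$ too. They give $\sum_{t\in\Bk_k}(p'_t-a_t)\lesssim m\eps^2$. Summing \eqref{eq:H} for $X'$ and $X$ over $K$ blocks, we obtain
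\[
0\le\bar r\,(h'_{k_1+K}-h_{k_1+K})=-\kappa\sum_{t_1<t\le t_1+Km}(A'_t-A_t)+\Os(m\eps)\;.
\]
The sum on the right is at least the sum of $X'_u-X_u$ over $t_1<u\le t_1+(K-2)m$. The latter is thus $\Os(m\eps/\kappa)$ on $\mathcal G$. By averaging, there is a deterministic time $t_2=t_1+km$, with $2\le k\le K-2$, such that
\begin{equation}\label{eq:few}
\E\Big[\mathbf 1_{\mathcal G}\sum_{t_2-2m<u\le t_2}(X'_u-X_u)\Big]\lesssim\frac{m\eps}{\kappa K}\le m\eps^{11/10}\;.
\end{equation}

\emph{Step 3: coalescence.} Let $X''$ be equal to $X'$ up to time $t_2$. After $t_2$, let it follow $D_j$ with the same input $Y_t=\Psi_z(A_t)$ as $X$. On $(t_2,t_2+\tau]$ this input is $\F_{t_2}$-measurable, and on $\mathcal G$ it is within $\Os(\eps)$ of a point of $I$. By Theorem~\ref{thm:local}(ii), on $\mathcal G$ minus an event of negligible probability, $X''$ and $X$ have the same stage $j$ state at time $t_2+\tau$. They then agree at all later times, because they have the same input.

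Let $\nu=\sum_{u>t_2-2m}(X''_u-X_u)$, a sum of nonnegative terms. By \eqref{eq:few} and Markov's inequality, there is an event $\mathcal G'\subset\mathcal G$ of probability at least $0.97$ on which this coalescence occurs and
\[
\nu\lesssim m\eps^{11/10}+\tau\lesssim m\eps^{11/10}\;.
\]
Write $\alpha=w+(\alpha-w)$, and use $w\le2/m$ together with \eqref{eq:parseval}. On $\mathcal G'$ we get
\[
\sum_{t>t_2}(A''_t-A_t)^2\lesssim\frac{\nu^2}m+\eps^2\nu\lesssim m\eps^{11/5}\;.
\]

\emph{Step 4: removing the control.} The conditional mean of $X''_t$ is $D_{j+1}((X''_{t-1},X''_{t-2},\dots),z)+\gamma_t$, where $\gamma_t=0$ for $t\le t_1$. By (S-1) and Lemma~\ref{lem:psi}(i),
\[
|\gamma_t|\le4\lambda\kappa(A'_t-A_t)\quad(t_1<t\le t_2)\;,\qquad|\gamma_t|\le4\lambda(A''_t-A_t)\quad(t>t_2)\;.
\]
On $\mathcal G'$, the bound $\lambda^2m\lesssim\eps^{-2}$ therefore gives
\[
\sum_t\gamma_t^2\lesssim\lambda^2m\,\big(K\kappa^2\eps^2+\eps^{11/5}\big)\lesssim\eps^{1/10}\;.
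\]
For large $J$ this sum is at most $10^{-4}$. By Lemma~\ref{lem:control}, the laws of $X''$ and $X^+$ up to time $\sigma_{j+1}$ are within $0.01+0.03$ in total variation. Since $t_2+\tau+2m\le\sigma_{j+1}$, the stage $j+1$ states of $X''$ and $X$ at time $\sigma_{j+1}$ agree on $\mathcal G'$. The required distance is thus at most $0.07<1/8$.\qed

\subsection{Proof of Theorem~\ref{thm:main} (phase transition)}

By Theorem~\ref{thm:step}, all the $D_j$ are defined and satisfy (S-1)--(S-3). Each map $z\mapsto\Psi^j_z(a)$ is a contraction of $[-\frac12,\frac12]$ with ratio at most $2\theta_j$. For each past $x$, there is therefore a unique sequence $(y_j(x))_{j\ge1}$ in this interval such that
\[
y_j(x)=\Psi^j_{y_{j+1}(x)}\big(A^j(x)\big)\;.
\]
We set $d=y_1$ and $g=(1+d)/2$. Then $d$ is odd and $\frac14\le g\le\frac34$. By \eqref{eq:rec}, for all $j$ and all $|z|\le\frac12$,
\begin{equation}\label{eq:limit}
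d(x)=D_j(x,y_j(x))\;,\qquad|d(x)-D_j(x,z)|\le2\lambda_j\;.
\end{equation}

\begin{proof}[Proof of \eqref{eq:ar} and (i)]
Let $\beta_r=\lambda_j/n_j$ if $r$ is a lag of stage $j$, and $\beta_r=0$ if $r$ is a lag of no stage. The lags of different stages are distinct, so
\[
L(x):=\sum_r\beta_rx_{-r}=\sum_j\lambda_jA^j(x)\;.
\]
If $A^j(x)=A^j(x')$ for all $j$, then $d$ and $L$ both agree at $x$ and $x'$. Otherwise let $j$ be the first index at which they differ. We may assume that $\Delta=A^j(x')-A^j(x)$ is positive, and then $\Delta\ge2/n_j$. Since $2\sum_{i>j}\lambda_i\le4\lambda_{j+1}\le\lambda_j\Delta/8$,
\[
\tfrac78\lambda_j\Delta\le L(x')-L(x)\le\tfrac98\lambda_j\Delta\;.
\]
By Lemma~\ref{lem:psi}(i) and $2\theta_j\le\Delta/16$, the difference $y_j(x')-y_j(x)$ lies in $[\frac1{16}\Delta,\frac{33}{16}\Delta]$. The affine maps $D_j(x,\cdot)$ and $D_j(x',\cdot)$ are equal, since they depend only on $A^1,\dots,A^{j-1}$. Hence, by (S-1),
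\[
\tfrac1{32}\lambda_j\Delta\le d(x')-d(x)\le\tfrac{33}8\lambda_j\Delta\;.
\]
It follows that $g=\phi\circ L$, for a function $\phi$ on the compact symmetric set $L(\X)$. Its difference quotients lie in $[\frac1{72},3]$, and $\phi(u)+\phi(-u)=1$. Extend $\phi$ to $[-|\beta|_1,|\beta|_1]$ by linear interpolation. Then extend it to $\mathbb R$ as a continuous increasing function with values in $(0,1)$ and the same symmetry.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $2m_{j-1}\le k<2m_j$. By \eqref{eq:limit} we have $\var_k(g)\le\lambda_j$, and also $\sum_{r>k}\beta_r\le2\lambda_j$. By \eqref{eq:orders},
\[
k\lambda_j^2\le2m_j\lambda_j^2\le e^{C\ell_j^2}\;.
\]
On the other hand, $\log k\ge\sum_{i<j}\log n_i\ge c\,\ell_j^3$ for all large $j$. This proves (ii) for large $k$. The finitely many other values are covered by increasing $C$.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $|z|\le\frac15$, so that $z\in I_k$ for all $k$. Let $P_k$ be the stationary law of the finite order chain $D_k(\cdot,z)$. Let $P$ be a weak limit point of $(P_k)$. By \eqref{eq:limit}, $D_k(\cdot,z)$ converges uniformly to the continuous function $d$. So $P$ is a $g$-measure.

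By \eqref{eq:conc} and stationarity,
\begin{equation}\label{eq:top}
P_k\big(|B_0^{k-1}-z|>7\ell_{k-1}^{-3}\big)\le n_k^{-1/4}\;.
\end{equation}
We now pass this information down through the stages. Let $2\le j<k$, and use the conventions of stage $j$. Under $P_k$, the process follows $D_j$ with an input $Y_t=\Psi^j_{Z_t}(A^j_t)$, where $|Z_t|\le\frac12$. This input depends only on the spins up to time $t-m_j$.

Condition on the spins up to time $0$. They determine $a=B^j_{\tau_j}$ and the input on $(0,\tau_j]$. Suppose that $|a|\le\frac14$, and let $y=G(a)$. Then $y\in I_j$, $|y-a|\le n_j^{-1/4}$, and by Lemma~\ref{lem:psi}
\[
|Y_t-y|\le2|A^j_t-B^j_t|+\Os(\eps^2)\;,\qquad0<t\le\tau_j\;.
\]
By \eqref{eq:parseval} and stationarity, the second moment of $A^j_t-B^j_t$ is $\Os(\eps^2)$. By Theorem~\ref{thm:local}(i), replacing $Y$ by the constant $y$ on the event $\{|a|\le\frac14\}$ therefore costs $\Os(\eps)$ in expected total variation. For the constant input, \eqref{eq:conc} at stage $j-1$ gives $|B^{j-1}_{\tau_j}-y|\le6\ell_{j-1}^{-3}$ w.o.p. Using stationarity again, we obtain
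\begin{equation}\label{eq:down}
P_k\big(|B^j_0|\le\tfrac14\,,\ |B_0^{j-1}-B_0^j|>7\ell_{j-1}^{-3}\big)\le n_j^{-1/4}\;.
\end{equation}

For large $J$ we have $7\sum_j\ell_j^{-3}\le\frac1{20}$. A downward induction from \eqref{eq:top}, using \eqref{eq:down}, then gives for all $i<k$
\[
P_k\Big(|B^i_0-z|>7\sum_{j\ge i}\ell_j^{-3}\Big)\le\sum_{j>i}n_j^{-1/4}\;.
\]
This event depends on finitely many spins, so the bound also holds under $P$. Thus $B^i_0\to z$ in $P$-probability as $i\to\infty$.

Each $B_0^i$ is an average of $m_i/2$ consecutive spins. By stationarity and the ergodic theorem, almost every ergodic component of $P$ has mean $z$. Invariant events are measurable with respect to the past, up to null sets. So almost every ergodic component is also a $g$-measure, which proves (iii).
\end{proof}

\end{document}
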